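\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
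\newcommand{\cA}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\cN}{\mathcal N}
\newcommand{\NL}{\overline{\mathsf{NL}}}
\newcommand{\dd}{\mathrm{d}}

\title[Noether--Lefschetz cycles in every dimension]{Modularity of Noether--Lefschetz cycles for abelian subvarieties of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14K10, 11F27; Secondary 14C25, 11F46}
\keywords{Noether--Lefschetz cycles, Siegel modular varieties, theta series, toroidal compactification, motivic realizations}

\begin{document}
\begin{abstract}
We prove that for $1\leq h<g$, the virtual classes of homomorphisms from a $g$-dimensional principally polarized abelian variety to an $h$-dimensional semi-abelian variety form a modular form of weight $2gh$ with values in the cohomology of $\Ab_h(N)\times\cA_g(N)$. For $r$-tuples of homomorphisms and $h<rg$, they form a Siegel modular form of genus $r$. The case $h=r=1$ contains the recently proved cohomological modularity of the $d$-elliptic cycles on $\cA_g(N)$. We also show that the $d$-elliptic series is modular in every realization of the category of motives. The Greer--Lian conjecture in Chow groups would therefore follow from the existence of the motivic $t$-structure.
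\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\alpha_d$ be the class on $\cA_g$ of the moduli space of degree-$d$ homomorphisms from an elliptic curve to a principally polarized abelian variety. Put $\alpha_0=(-1)^g\lambda_{g-1}/24$, where $\lambda_j=c_j(\mathbb E_g)$ are the Chern classes of the Hodge bundle. Greer and Lian \cite[Conjecture 1]{GL} conjectured that for $g\geq2$ the series $\sum\alpha_dq^d$ is a modular form of weight $2g$ with values in $\CH^{g-1}(\cA_g)_\Q$. Its image in cohomology was recently shown to be modular by Yao \cite{Yao} and by Garc\'ia, Greer and Iribar L\'opez \cite{GGI}. We strengthen their theorem in two ways. The elliptic curve may be replaced by an abelian variety of any dimension less than $g$. For elliptic curves, Betti cohomology may be replaced by any realization of the category of motives.

Fix a smooth projective toroidal compactification $\Ab_h$ of $\cA_h$, with its universal semi-abelian variety. Let $\NL^{\,h}_{g,d}$ be the moduli stack of homomorphisms $f:A\to G$ of degree $d$, where $A\in\cA_g$ and $G\in\Ab_h$. The degree is the trace of $f^\dagger f$ on $\Lie A$; at the boundary, we first project $G$ to its abelian part. This stack is smooth and is finite over $\Ab_h\times\cA_g$, with expected codimension $gh$. Write $\beta_d$ for its virtual class, the pushforward of the top Chern class of its excess bundle. In particular, $\beta_0=c_{gh}(\mathbb E_h^\vee\otimes\mathbb E_g^\vee)$.

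\begin{theorem}\label{thm:levelone}
For $1\leq h<g$, we have
$$\sum_{d\geq0}\beta_dq^d\in H^{2gh}(\Ab_h\times\cA_g,\Q)\otimes M_{2gh}(\SL_2(\Z),\Q).$$
\end{theorem}

For $h=1$, the pushforward of $\beta_d$ to $\cA_g$ is $\alpha_d$. For general $h$, the components on which $ff^\dagger$ is a nonzero scalar map to Hecke translates of $\cA_h\times\cA_{g-h}$. Those on which $ff^\dagger$ generates a field of degree $h$ map to translates of the product of a Hilbert modular variety with $\cA_{g-h}$. Theorem \ref{thm:levelone} gives linear relations that mix these kinds of cycles; see Remark \ref{rem:example} for an example.

\subsection*{Refinement with level structure and in higher genus}

Let $L=\Z^{2h}\otimes\Z^{2g}$, with the product of the two symplectic forms, and let $A_N=L/NL$. An $r$-tuple of homomorphisms $A\to G$ over $\Ab_h(N)\times\cA_g(N)$ has a moment matrix $T$ and a residue $b\in A_N^r$. Let $\beta_{T,b}(N)$ be the virtual class of the tuples with these invariants (Definition \ref{def:virtual}). Put $q^T=e^{2\pi i\tr(T\tau)}$ for $\tau\in\mathfrak H_r$. Denote by $M^{(r)}_{2gh}(\rho_{A_N},\Q)$ the space of Siegel modular forms of genus $r$ and weight $2gh$ for the Weil representation on $\C[A_N^r]$, with rational Fourier coefficients.

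\begin{theorem}\label{thm:modularity}
Let $g,h,r,N\geq1$ with $h<rg$. Then
$$\sum_{b\in A_N^r}\sum_{T\geq0}\beta_{T,b}(N)\,q^{T/N}\mathbf e_b\in H^{2ghr}\bigl(\Ab_h(N)\times\cA_g(N),\Q\bigr)\otimes M^{(r)}_{2gh}(\rho_{A_N},\Q).$$
\end{theorem}

The hypothesis cannot be weakened to $h\leq rg$: for $g=h=r=N=1$, the pushforward to the second factor is $-E_2/24$. For $h=r=1$, the pushforward of $\beta_{d,b}(N)$ to $\cA_g(N)$ is the class $\alpha_{d,b}(N)$ of \cite{Yao}, and we recover \cite[Theorem 1.2]{Yao}.

\subsection*{Refinement of the cohomology theory}

Let $k\subset\C$ be a field and let $DM_{\mathrm{gm}}(k,\Q)$ be Voevodsky's category of motives \cite{Voe}. By a \emph{realization} we mean a $\Q$-linear exact tensor functor $R:DM_{\mathrm{gm}}(k,\Q)^{\mathrm{op}}\to\mathcal D$ with two properties. The category $\mathcal D$ has a bounded $t$-structure preserved by Tate twists. Its heart has a faithful exact functor to vector spaces whose composite with $H^0\circ R$ is Betti cohomology, up to extension of scalars. For a smooth variety $S$, the groups
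$$H^i_R(S,j)=\Hom_{\mathcal D}\bigl(\mathbf 1,R(S)(j)[i]\bigr)$$
receive cycle classes. For the stacks $\cA_g(1)$ and $\cA_g(2)$, we take invariants in a level cover.

\begin{theorem}\label{thm:realization}
Let $g\geq2$ and $N\geq1$, and let $R$ be a realization over a field $k\ni e^{2\pi i/N}$. Every linear relation among the classes $\alpha_{d,b}(N)$ in Betti cohomology holds in $H_R^{2g-2}(\cA_g(N),g-1)$. Consequently
$$\sum_{b\in A_N}\sum_{d\geq0}\alpha_{d,b}(N)\,q^{d/N}\mathbf e_b\in H_R^{2g-2}(\cA_g(N),g-1)\otimes_\Q M^{(1)}_{2g}(\rho_{A_N},\Q).$$
\end{theorem}

This applies to continuous $\ell$-adic cohomology over $\Q(e^{2\pi i/N})$, to absolute Hodge cohomology, and to the motivic cohomology defined by Nori motives; see \cite{Harrer,Tubach} for the realization functors. If $DM_{\mathrm{gm}}(k,\Q)$ has the conjectural motivic $t$-structure, then the identity functor is a realization and Theorem \ref{thm:realization} gives the Greer--Lian conjecture at every level. We do not prove that conjecture in Chow groups unconditionally.

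\subsection*{Relation to previous work}

Greer and Lian \cite{GL} connected the $d$-elliptic cycles with the special cycles of Kudla and Millson \cite{KM90} through the tensor lattice $L$. Yao \cite{Yao} treats the cusp of the modular curve by capping in a Borel--Serre face. The proof in \cite{GGI} estimates the theta form at the cusp, using its description by Mathai--Quillen forms due to Garc\'ia \cite{Garcia} and Branchereau \cite{Branchereau}. Both papers report an independent proof by Cheek, Tamura and Xia. Our proof of Theorem \ref{thm:modularity} starts from the same forms as \cite{GGI}. Partial Poisson summation as a tool for their boundary behavior is taken from Funke and Millson \cite{FM}.

Greer and Tayou \cite[\S3.1]{GT} asked about $h>1$ and $r>1$, and suggested pulling back the Kudla--Millson series. Their conjectural series for $h>1$ keeps only the components with $ff^\dagger$ scalar, weighted by $\lambda_1\cdots\lambda_{h-1}$. Theorem \ref{thm:levelone} is a different statement, because it keeps all components. Oberdieck \cite{Oberdieck} conjectures a related quasimodularity for Gromov--Witten classes of families of abelian varieties.

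Kudla \cite{Kudla} and Maeda \cite{Maeda} deduce Chow-valued modularity on orthogonal Shimura varieties from the Beilinson--Bloch conjecture, using the vanishing of odd cohomology. Theorem \ref{thm:realization} is modeled on their results. At level one, the pure cohomology of $\cA_g$ below degree $2g-2$ is tautological by work of Ta\"ibi \cite[Theorem 33]{HT}. At higher level there can be further classes, and we remove them with Hecke operators.

\subsection*{Strategy of the proof}

Each Fourier coefficient of the theta form is a sum of pullbacks of a Gaussian Thom form. If the Gaussian is narrowed by a factor $t\to\infty$, the sum converges on the interior to the virtual class. We must show that nothing is lost at the toroidal boundary.

Near the boundary the period lattice has a short vector, of squared length about $\eta^{-1}$. For $t$ well below $\eta$, we apply Poisson summation along this vector. The constant term contains a product of at least $2gr-2$ one-forms from a space of dimension $2h-2$, so it vanishes when $h<rg$. For larger $t$, only $O(\eta^{1/2})$ lattice vectors matter. Each is fixed by the local monodromy, which forces its contribution to be $O(\eta^{-1})$.

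For Theorem \ref{thm:realization}, we construct a correspondence that fixes a given combination of Noether--Lefschetz cycles in the Chow group and kills the pure cohomology below degree $2g-2$. In any realization it then acts nilpotently on homologically trivial cycle classes.

\section{Noether--Lefschetz loci and their virtual classes}\label{sec:geometry}

Put $X=\Ab_h(N)\times\cA_g(N)$ and $X^\circ=\cA_h(N)\times\cA_g(N)$, regarded as complex orbifolds.

\subsection{The tensor lattice}

Let $\Lambda$ and $\Lambda_g$ be the standard symplectic lattices of ranks $2h$ and $2g$, and let $e_1,\ldots,e_h,f_1,\ldots,f_h$ be the symplectic basis of $\Lambda$. The lattice $L=\Lambda\otimes\Lambda_g$ is even unimodular of signature $(2gh,2gh)$. Set $\Lambda'=\Lambda_g^r$, so that $L^r=\Lambda\otimes\Lambda'$. The orthogonal sum $V=L_\R^r$ has signature $(n,n)$, where $n=2ghr$. The moment matrix of $v=(v_1,\ldots,v_r)\in V$ is $Q(v)=\frac12((v_i,v_j))_{ij}$.

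Let $D=\mathfrak H_h\times\mathfrak H_g$. At $(W,Z)\in D$, the maps $\pi_W(x,y)=x-Wy$ and $\pi_Z(x,y)=x-Zy$ identify $\Lambda_\R$ and $\Lambda_{g,\R}$ with the Lie algebras of the two abelian varieties. These carry complex structures $J_W,J_Z$ and Hodge metrics with matrices $(\Im W)^{-1},(\Im Z)^{-1}$. We write $\|\cdot\|$ for these metrics and for their tensor product on $V$.

The quadratic form is positive definite on the eigenspace $V^+$ of $J_W\otimes J_Z$ and negative definite on the eigenspace $V^-$. The map $\pi_W\otimes\pi_Z$ kills $V^+$ and identifies $V^-$ with the fiber of
$$\cN=(\mathbb E_h^\vee\otimes\mathbb E_g^\vee)^{\oplus r}.$$
The projection of $v\in V$ to $V^-$ is thus a holomorphic section $s_v$ of $\cN$ over $D$. For $v=\sum_j(e_j\otimes u_j+f_j\otimes w_j)$ with $u_j,w_j\in\Lambda'_\R$, we have
\begin{equation}\label{eq:section}
s_v=\Bigl(\pi_Z(u_j)-\sum_kW_{jk}\pi_Z(w_k)\Bigr)_{1\leq j\leq h},\qquad \|v\|^2=2\tr Q(v)+2\|s_v\|^2.
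\end{equation}

The tangent space $\mathfrak p$ at a point of $D$ consists of pairs $\xi=(\xi_h,\xi_g)$ of antilinear self-adjoint operators on $\Lambda_\R$ and $\Lambda_{g,\R}$. It acts on $V$ by $\xi_h\otimes1+1\otimes\xi_g$ and exchanges $V^+$ with $V^-$. The Chern connection $\nabla$ of $\cN$ is the canonical homogeneous connection, given by orthogonal projection to $V^-$. In particular, $\nabla_\xi s_v=-\xi v^+$.

\begin{lemma}\label{lem:clean}
The zero scheme $D_v$ of $s_v$ is smooth, and $\im\dd s_v$ is a parallel subbundle of $\cN|_{D_v}$.
\end{lemma}

\begin{proof}
At $x\in D_v$ we have $v=v^+$, so the Zariski tangent space is $\mathfrak p_v=\{\xi\in\mathfrak p\mid\xi v=0\}$. By equivariance, $D_v$ contains the submanifold $\exp(\mathfrak p_v)x$, which has the same dimension as $\mathfrak p_v$. Hence $D_v$ is smooth. For $\xi\in\mathfrak p_v$, parallel transport along $\exp(t\xi)x$ is the action of $\exp(t\xi)$. This element fixes $v$ and so preserves $\im\dd s_v$.
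\end{proof}

\subsection{Boundary charts}\label{subsec:charts}

We use the standard local description of a toroidal compactification \cite[Chapter IV]{FC}. After a change of symplectic basis of $\Lambda$, each boundary point of $X$ has an orbifold chart with coordinates $q_j=e^{2\pi iz_j}$ for $1\leq j\leq m$ and $z'$, in which
\begin{equation}\label{eq:chart}
W=W_0(z')+\sum_{j=1}^mz_jB_j,\qquad Z=Z(z').
\end{equation}
Here $z'$ ranges over a small polydisc, $W_0$ and $Z$ are affine functions, and the boundary is $q_1\cdots q_m=0$. The $B_j$ are nonzero positive semidefinite integral matrices supported in the upper left $l\times l$ block, and their sum is definite on that block. After translating the $z_j$, we may assume that $(W_0,Z)$ stays in a compact subset of $D$. We take $\Im z_j\geq H_0$, where $H_0$ is a large power of $2$. The standard frame of the Lie algebra $\C^h$ extends over the chart. At the center, the semi-abelian variety is $\C^h/\pi_W(\Lambda_0)$, where
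$$\Lambda_0=\langle e_1,\ldots,e_h,f_{l+1},\ldots,f_h\rangle.$$

We measure forms and volumes on the chart with the Poincar\'e metric $\sum|\dd z_j|^2/(\Im z_j)^2+|\dd z'|^2$. The chart has finite volume, and smooth forms on $X$ are bounded. Put $\eta=\max_j\Im z_j$.

\begin{lemma}\label{lem:chart}
The following hold on the chart.
\begin{enumerate}
\item The map \eqref{eq:chart} is Lipschitz for the invariant metric on $D$.
\item At each point there is a nonzero $e\in\Lambda$ with $\|e\|^2=O(\eta^{-1})$.
\item If $0\leq\Re z_j\leq1$ for all $j$, the coordinates of any $v\in V$ are $O(\eta^{1/2}\|v\|)$.
\item Fix $T$, and let $H_0$ be large in terms of $T$. If $v\in L^r$ has $Q(v)=T$ and $\|s_v\|\leq1$ at some point, then $v\in\Lambda_0\otimes\Lambda'$ and its coordinates are $O(1+\eta^{1/2}\|s_v\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\Im W$. There are constants $c,C>0$ with $c\leq Y\leq C\eta$, and $Y\geq\sum_j(\Im z_j)B_j$. The invariant metric on $\mathfrak H_h$ is the norm of $Y^{-1/2}\dd W\,Y^{-1/2}$, so (1) follows.

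For (2), choose $j$ with $\Im z_j=\eta$, and let $e\in\langle e_1,\ldots,e_h\rangle$ be a nonzero column of $B_j$. Then $Y\geq c'\eta\,ee^{\mathsf T}$ for some $c'>0$, whence $\|e\|^2=e^{\mathsf T}Y^{-1}e\leq(c'\eta)^{-1}$.

Writing $Y[w]=\sum Y_{jk}\langle w_j,w_k\rangle$, we have $\|v\|^2=Y^{-1}[u-(\Re W)w]+Y[w]$. This gives (3). In (4), $\|v\|$ is bounded by \eqref{eq:section}, and hence so is $Y[w]$. Thus $w$ is bounded, and the lattice vectors $w_1,\ldots,w_l$ vanish when $H_0$ is large. The formula for $s_v$ now involves only the last $h-l$ columns of $W$, which are bounded. The coordinates of $s_v$ are $O(\eta^{1/2}\|s_v\|)$, and the bound on $u$ follows.
\end{proof}

\subsection{The virtual class}

The groups $H_1(G,\Z)=\ker(\exp:\Lie G\to G)$ are the stalks of a sheaf on $\Ab_h(N)$. By the polarization of $A$, a local section $v$ of $H_1(G,\Z)\otimes H_1(A,\Z)^r$ defines a real linear map $\Lie A^r\to\Lie G$. Its antilinear part is the section $s_v$ of $\cN$, up to a fixed identification. So the zeros of $s$ on the \'etal\'e space of this sheaf are the homomorphisms $A^r\to G$. The invariants $Q(v)$ and $v\bmod N$ are locally constant, and at the boundary they are read off at nearby interior points. Let $\NL_{T,b}$ be the part of the zero scheme where $Q(v)=T$ and $v\equiv b$.

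\begin{proposition}\label{prop:moduli}
The space $\NL_{T,b}$ is smooth, and the map $\epsilon:\NL_{T,b}\to X$ is a finite immersion. Over a small boundary chart, it is a finite disjoint union of submanifolds defined by equations in $z'$ alone. It is empty unless $T\geq0$.
\end{proposition}

\begin{proof}
Over $X^\circ$, smoothness is Lemma \ref{lem:clean}, and local finiteness follows from $\|v\|^2=2\tr T$. The equation $s_v=0$ says that $v\in V^+$, which forces $T\geq0$.

A homomorphism at the center of a boundary chart comes from some $v\in\Lambda_0\otimes\Lambda'$. By \eqref{eq:section}, the section $s_v$ then depends only on $z'$. Its zero scheme is a product, and is smooth because its interior part is smooth. In particular, every homomorphism at a boundary point deforms to the interior. By Lemma \ref{lem:chart}(4), the homomorphisms over the interior of a small chart come from finitely many $v\in\Lambda_0\otimes\Lambda'$. The zero schemes of these $s_v$ therefore make up all of $\NL_{T,b}$ over the chart.
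\end{proof}

\begin{definition}\label{def:virtual}
The excess bundle on $\NL_{T,b}$ is $\mathrm{Ex}=\epsilon^*\cN/\im\dd s$. The virtual class is
$$\beta_{T,b}(N)=\epsilon_*c_{\mathrm{top}}(\mathrm{Ex})\in H^{2ghr}(X,\Q).$$
\end{definition}

\begin{remark}\label{rem:excess}
Let $r=1$. At an interior point, let $\mathfrak g_\mu\subset\Lie G$ be the eigenspaces of $ff^\dagger$, and let $\mathfrak a_0\subset\Lie A$ be the kernel of $f$. Up to sign, $\dd s$ is the map $\xi\mapsto\xi_hf-f\xi_g$. Diagonalizing $f$ in unitary bases gives
$$\mathrm{Ex}\cong(\mathfrak g_0\otimes\mathfrak a_0)\oplus\bigoplus_{\mu>0}\textstyle\bigwedge^2\mathfrak g_\mu.$$
For $h=1$ and $d>0$ there is no excess and no boundary point, and $f\mapsto f^\dagger$ identifies $\NL_{d,b}$ with the stack of $d$-elliptic maps in \cite{Yao}. Thus $\beta_{d,b}(N)$ pushes forward to $\alpha_{d,b}(N)$. The same holds for $d=0$, because $\mathbb E_1$ has degree $[\SL_2(\Z):\Gamma(N)]/24$ on $\Ab_1(N)$.
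\end{remark}

\subsection{The Kudla--Millson form}

Let $U$ be the Mathai--Quillen Thom form \cite{MQ} of $(\cN,\nabla)$, with Gaussian $e^{-2\pi\|s\|^2}$. It is closed, has fiber integral $1$, is multiplicative for parallel orthogonal sums, and restricts to the Euler form on the zero section. By \cite{Garcia,Branchereau}, the form $e^{-2\pi\tr Q(v)}s_v^*U$ is a constant multiple of the pullback to $D$ of the Kudla--Millson Schwartz form. We use the following consequence.

\begin{theorem}[Kudla--Millson \cite{KM86,KM90}]\label{thm:KM}
For $\tau\in\mathfrak H_r$, put $a=(\Im\tau/N)^{1/2}$. The series of forms on $X^\circ$
$$\Theta(\tau)=\sum_{v\in L^r}s_{va}^*U\;q^{Q(v)/N}\,\mathbf e_{v\bmod N}$$
satisfies the transformation law of a Siegel modular form of weight $2gh$ for $\rho_{A_N}$.
\end{theorem}

For $v\in V$, define a closed form on $\R_{>0}\times D$ by
$$\widetilde\varphi(v)=(\sqrt t\,s_v)^*U=\varphi_t(v)+\frac{\dd t}{t}\wedge\psi_t(v).$$
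Closedness gives $t\,\partial_t\varphi_t(v)=\dd\psi_t(v)$.

At a point of $D$, choose orthonormal bases of $V^+$ and $V^-$, indexed by $\alpha$ and $\mu$, the second one oriented. Let $x_\alpha,x_\mu$ be the coordinates of $\sqrt t\,v$, and let the one-forms $\omega_{\alpha\mu}$ be the matrix entries of $-\xi:V^+\to V^-$. Then
\begin{equation}\label{eq:wick}
\widetilde\varphi(v)=2^{n/2}e^{-2\pi\sum x_\mu^2}\;\mathbf E\bigwedge_\mu\Bigl(x_\mu\frac{\dd t}{2t}+\sum_\alpha(x_\alpha+iy_\alpha)\,\omega_{\alpha\mu}\Bigr),
\end{equation}
where $\mathbf E$ is the mean over $y\in V^+$ for the probability density proportional to $e^{-2\pi\|y\|^2}$. Indeed, the factors at $y=0$ are the components of $\nabla(\sqrt t\,s_v)$. By Wick's formula, the mean over $y$ inserts the Pfaffians of the principal submatrices of $\bigl(-\frac1{4\pi}\sum_\alpha\omega_{\alpha\mu}\wedge\omega_{\alpha\nu}\bigr)_{\mu\nu}$. By the Gauss equation, these are the curvature terms of $U$.

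We measure forms on $\R_{>0}\times D$ with $(\dd t/t)^2$ and the invariant metric. Formula \eqref{eq:wick} gives
\begin{equation}\label{eq:trivial}
|\widetilde\varphi(v)|\leq C\,E(\sqrt t\,v),\qquad E(v):=(1+\|v\|)^ne^{-2\pi\|s_v\|^2}.
\end{equation}

\section{The theta form near the boundary}\label{sec:boundary}

In this section and the next, we assume $h<rg$.

\subsection{Vanishing of the constant term}

Fix a point of $D$ and a nonzero $e\in\Lambda_\R$. Let $\C e=\R e+\R J_We$, and let $\Lambda_2\subset\Lambda_\R$ be its orthogonal complement. Then $V=V_1\oplus V_2$, with
$$V_1=\C e\otimes_\R\Lambda'_\R,\qquad V_2=\Lambda_2\otimes_\R\Lambda'_\R.$$
This orthogonal decomposition is compatible with $V^\pm$. Write $v_2$ for the component of $v$ in $V_2$. The symplectic complement of $e$ is $e^\perp=\R e\oplus\Lambda_2$, and $Q(v)=Q(v_2)$ for $v\in e^\perp\otimes\Lambda'_\R$.

\begin{lemma}\label{lem:vanishing}
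For $v\in e^\perp\otimes\Lambda'_\R$, we have $\int_{\Lambda'_\R}\widetilde\varphi(v+e\otimes u)\,\dd u=0$.
\end{lemma}

\begin{proof}
Translating $u$, we may assume that $v\in V_2$. The space $V_1$ has signature $(2gr,2gr)$, and $e\otimes\Lambda'_\R$ is maximal isotropic in it. We can therefore choose the bases of $V_1^+$ and $V_1^-$ so that the two components of $\sqrt t\,e\otimes u$ have the same coordinate vector $x'\in\R^{2gr}$. Let $y'$ be the $V_1^+$-component of $y$ in \eqref{eq:wick}. Both $x'$ and $y'$ are integrated against the Gaussian $e^{-2\pi|\cdot|^2}$. Hence $\zeta=x'+iy'$ is integrated against a measure that is invariant under $\zeta\mapsto e^{i\theta}\zeta$.

The factors of \eqref{eq:wick} indexed by $V_2^-$ are holomorphic in $\zeta$. Each of the $2gr$ factors indexed by $V_1^-$ has the form
$$\Re\zeta_\mu\,\frac{\dd t}{2t}+\sum_{\alpha\in V_1^+}\zeta_\alpha\omega_{\alpha\mu}+\gamma_\mu,\qquad \gamma_\mu=\sum_{\alpha\in V_2^+}(x_\alpha+iy_\alpha)\,\omega_{\alpha\mu}.$$
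Since $\dd t$ occurs at most once in a product, the integrand has degree at most one in $\bar\zeta$. Only monomials with equal degrees in $\zeta$ and $\bar\zeta$ survive integration, and these have total degree at most two. Every surviving term thus contains at least $2gr-2$ of the one-forms $\gamma_\mu$.

The operator $1\otimes\xi_g$ preserves $V_1$ and $V_2$. So the entries $\omega_{\alpha\mu}$ between $V_2^+$ and $V_1^-$ depend only on the block of $\xi_h$ between $\Lambda_2$ and $\C e$. Because $\xi_h$ is antilinear and self-adjoint, this block is determined by the $\Lambda_2$-component of $\xi_he$. All the $\gamma_\mu$ therefore lie in one space of one-forms of dimension $2h-2$. As $2h-2<2gr-2$, every surviving term is zero.
\end{proof}

\begin{lemma}\label{lem:poisson}
Fix a lattice $M\subset\Lambda'_\R$ and an integer $k\geq0$, and let $Z$ range over a compact set. For all $W$, all $e\ne0$ with $t\|e\|^2\leq1$, and all $v\in e^\perp\otimes\Lambda'_\R$, we have
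$$\Bigl|\sum_{u\in M}\widetilde\varphi(v+e\otimes u)\Bigr|\leq C_k\,(t\|e\|^2)^k\,E(\sqrt t\,v_2).$$
\end{lemma}

\begin{proof}
Put $\delta=\sqrt t\,\|e\|$. By \eqref{eq:wick}, we have $\widetilde\varphi(v_2+e\otimes u)=P(\delta u)e^{-\pi\|\delta u\|^2}$, where $P$ is a form-valued polynomial of degree at most $n$ with coefficients $O(E(\sqrt t\,v_2))$. We are summing this function over a translate of $M$, and we apply Poisson summation. The zero frequency vanishes by Lemma \ref{lem:vanishing}. The Fourier transform is again a polynomial times a Gaussian, and it is evaluated on $\delta^{-1}M^\vee\setminus\{0\}$. The remaining sum is therefore $O(\delta^{2k}E(\sqrt t\,v_2))$ for every $k$.
\end{proof}

\subsection{Integrability}

Fix $\Im\tau$, and hence $a$. Define forms on $X^\circ$ by
$$\theta_{T,b}(t)=\sum_v\varphi_t(va),\qquad\vartheta_{T,b}(t)=\sum_v\psi_t(va),$$
where $v\in L^r$ satisfies $Q(v)=T$ and $v\equiv b$. Here $T$ need not be semidefinite. We have $\Theta(\tau)=\sum_{T,b}\theta_{T,b}(1)q^{T/N}\mathbf e_b$. Multiplication by $a$ preserves the decompositions above and changes norms by bounded factors.

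\begin{proposition}\label{prop:integrable}
The following hold near every point of $X$, for the Poincar\'e metric.
\begin{enumerate}
\item The function $\sum_T|q^{T/N}|\,|\theta_{T,b}(1)|$ is bounded.
\item For each $T$, the function $\int_1^\infty|\vartheta_{T,b}(t)|\,\dd t/t$ is integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a boundary chart, with $0\leq\Re z_j\leq1$. By Lemma \ref{lem:chart}(1), bounds on forms for the invariant metric imply bounds for the Poincar\'e metric. By Lemma \ref{lem:chart}(3), for each $c>0$ we have
\begin{equation}\label{eq:count}
\sum_{v\in L^r}e^{-c\|v\|^2}=O(\eta^{n}).
\end{equation}
Put $\varepsilon=1/(4n)$.

\emph{Step 1: the range $1\leq t\leq\eta^{1-\varepsilon}$.}
Take $e$ as in Lemma \ref{lem:chart}(2). Then $t\|e\|^2=O(\eta^{-\varepsilon})$, which is at most $1$ if $H_0$ is large.

If $v\in L^r$ does not lie in $e^\perp\otimes\Lambda'_\R$, contraction with $e$ sends it to a nonzero vector of $\Lambda'$ of length at most $\|e\|\|v\|$. Thus $\|v\|^2\geq c\eta$. We bound these terms by \eqref{eq:trivial}.

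The other vectors fall into cosets of $e\otimes N\Lambda'$. On each coset, $Q(v)$, $v\bmod N$ and $v_2$ are constant, and there is a representative with $\|v\|\leq\|v_2\|+O(1)$. So \eqref{eq:count} also bounds the sum of $e^{-c\|v_2\|^2}$ over the cosets. We bound the contribution of each coset by Lemma \ref{lem:poisson}, with $M=N\Lambda'a$.

To prove (1), take $t=1$. By \eqref{eq:section}, we have $|q^{Q(v)/N}|E(va)\leq Ce^{-c\|v\|^2}$ for all $v\in V$. The first kind of term contributes $O(\eta^ne^{-c\eta})$ and the cosets contribute $O(\eta^{n-\varepsilon k})$. For large $k$, both are bounded.

For (2), fix $T$ and shrink the chart so that Lemma \ref{lem:chart}(4) applies. For $v\in V$ with $Q(v)=T$ and $t\geq1$, equation \eqref{eq:section} gives
\begin{equation}\label{eq:fixedT}
E(\sqrt t\,va)\leq Ct^{n/2}e^{-c\|v\|^2}e^{-ct\|s_v\|^2}.
\end{equation}
The same two estimates now show that $|\vartheta_{T,b}(t)|=O(\eta^{-1})$ for $1\leq t\leq\eta^{1-\varepsilon}$. The integral over this range is bounded.

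\emph{Step 2: distant vectors in the range $t\geq\eta^{1-\varepsilon}$.}
Call a vector $v\in L^r$ with $Q(v)=T$ \emph{near} at a point if $\|s_v\|\leq\eta^{\varepsilon-1/2}$ there, and \emph{distant} otherwise. In the present range, $\eta^{1-2\varepsilon}\leq t^{1-\varepsilon}$, so distant vectors satisfy $t\|s_v\|^2\geq t^\varepsilon$. Also $\eta\leq t^2$. By \eqref{eq:trivial}, \eqref{eq:count} and \eqref{eq:fixedT}, the distant vectors contribute $O(t^{3n}e^{-ct^\varepsilon})$ to $|\vartheta_{T,b}(t)|$. This also has bounded integral.

\emph{Step 3: near vectors.}
Cover the chart by the boxes
$$\Omega_H=\{0\leq\Re z_j\leq1,\ H_j\leq\Im z_j\leq2H_j\text{ for }1\leq j\leq m\},$$
where the $H_j\geq H_0$ are powers of $2$. By Lemma \ref{lem:chart}(4), a vector that is near somewhere on $\Omega_H$ lies in $\Lambda_0\otimes\Lambda'$ and has coordinates $O(\max_jH_j^\varepsilon)$. Since $L^r$ has rank $2n$, there are $O(\max_jH_j^{1/2})$ such vectors. We claim that, uniformly in $v\in\Lambda_0\otimes\Lambda'_\R$,
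\begin{equation}\label{eq:mass}
\int_{\Omega_H}\int_0^\infty|\psi_t(v)|\frac{\dd t}t\leq\frac C{H_1\cdots H_m}.
\end{equation}
This will prove (2), because $\sum_H(H_1\cdots H_m)^{-1/2}$ converges.

The form $\psi_t(v)$ vanishes wherever $s_v$ does. Elsewhere put $\sigma_v=s_v/\|s_v\|$. In polar coordinates on $\cN$, with radius $\rho$, the Thom form is a finite sum
$$U=e^{-2\pi\rho^2}\sum_{i\geq0}\rho^i\,(U_i'+\dd\rho\wedge U_i),$$
where $U_i'$ and $U_i$ are invariant forms on the unit sphere bundle. We substitute $\rho=\sqrt t\,\|s_v\|$ and contract with $t\partial_t$. This gives
$$\int_0^\infty|\psi_t(v)|\frac{\dd t}t\leq C\sum_i|\sigma_v^*U_i|.$$
Real translations of the $z_j$ are induced by elements of $\Sp_{2h}(\R)$ that fix $\Lambda_0$, so they preserve the right-hand side. The larger box $\Omega'_H$, defined by $0\leq\Re z_j\leq H_j$ and $H_j\leq\Im z_j\leq2H_j$, is a union of $H_1\cdots H_m$ translates of $\Omega_H$. It therefore suffices to bound $\int_{\Omega'_H}|\sigma_v^*U_i|$ independently of $H$ and $v$.

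In the coordinates $z_j/H_j$ and $z'$, the box $\Omega'_H$ is a fixed bounded set on which the Poincar\'e and Euclidean metrics are comparable. By Lemma \ref{lem:chart}(1), some $\gamma\in\Sp_{2h}(\R)$ moves its image into a fixed compact subset of $D$. The graph of $\gamma\sigma_v$, viewed as a map to the sphere bundle inside $D\times V$, then lies in a fixed bounded set. It belongs to a single semialgebraic family, with parameters $(H,\gamma,v)$.

These graphs have uniformly bounded volume. Indeed, their projections to the coordinate subspaces of the same dimension have finite fibers almost everywhere, and finite fibers in a semialgebraic family have bounded cardinality. The volume element of a graph dominates every minor of the differential of the map. Since the $U_i$ are bounded over compact subsets of $D$, this proves \eqref{eq:mass}.

Finally, near a point of $X^\circ$, assertion (1) is clear, and Steps 2 and 3 with $m=0$ and $\eta=1$ prove (2).
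\end{proof}

\section{Comparison of Fourier coefficients}\label{sec:coefficients}

By Lemma \ref{lem:clean}, the connection $\nabla$ induces a connection on $\cN/\im\dd s_v$ over $D_v$. Let $c_v$ be its top Chern form.

\begin{lemma}\label{lem:limit}
For every compactly supported smooth form $\kappa$ on $D$, we have
$$\lim_{t\to\infty}\int_D\varphi_t(va)\wedge\kappa=\int_{D_v}c_v\wedge\kappa.$$
\end{lemma}

\begin{proof}
Multiplication by $a$ is a parallel automorphism of $\cN$ that takes $s_v$ to $s_{va}$. So $D_{va}=D_v$ and $c_{va}=c_v$, and we may take $a=1$.

Outside a tubular neighborhood of $D_v$, the integrand tends uniformly to zero. Inside it, substitute $(x,\nu)\mapsto\exp_x(\nu/\sqrt t)$, where $\nu$ is normal to $D_v$. The section $\sqrt t\,s_v$ then converges locally in $C^1$ to $(x,\nu)\mapsto\dd s_v(\nu)$. Its first derivatives are $O(1+|\nu|)$, and its norm is at least $c|\nu|$ by Lemma \ref{lem:clean}. By dominated convergence, the limit is the integral over $D_v$ of $\kappa$ against the fiber integral of $U$ along $\im\dd s_v$. This subbundle is parallel, so $U$ is the product of the Thom forms of $\im\dd s_v$ and its orthogonal complement. The fiber integral is the Euler form of the complement, which is $c_v$. All orientations are the complex ones, since $s_v$ is holomorphic.
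\end{proof}

\begin{proposition}\label{prop:coefficients}
For every closed, compactly supported smooth form $\kappa$ on $X$ of complementary degree, we have
$$\int_{X^\circ}\theta_{T,b}(1)\wedge\kappa=\langle\beta_{T,b}(N),[\kappa]\rangle.$$
In particular, the integral vanishes unless $T\geq0$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the canonical section of the line bundle of the boundary divisor, with a smooth metric such that $|\sigma|<1$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $\chi_k=\chi(\log\log|\sigma|^{-1}-k)$. In a chart, $\log|\sigma|^{-1}$ is $2\pi\sum_j\Im z_j$ plus a smooth function. So on the support of $\kappa$, the forms $\dd\chi_k$ are uniformly bounded for the Poincar\'e metric. Moreover $\chi_k\to1$ and $\dd\chi_k\to0$ pointwise on $X^\circ$.

The form $\chi_k\kappa$ has compact support in $X^\circ$. Since $t\,\partial_t\theta_{T,b}=\dd\vartheta_{T,b}$, Stokes' theorem gives
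$$\Bigl|\int\bigl(\theta_{T,b}(t_1)-\theta_{T,b}(1)\bigr)\wedge\chi_k\kappa\Bigr|\leq\int_{X^\circ}\int_1^\infty|\vartheta_{T,b}(t)\wedge\dd\chi_k\wedge\kappa|\,\frac{\dd t}t$$
for all $t_1\geq1$. Let $t_1\to\infty$. On a compact subset of $D$, only finitely many $v\in L^r$ with $Q(v)=T$ have $\|s_v\|\leq1$ somewhere. The sum over the others tends to zero by \eqref{eq:fixedT}, so Lemma \ref{lem:limit} applies term by term. Next let $k\to\infty$. The right-hand side tends to zero by Proposition \ref{prop:integrable}(2). Using Proposition \ref{prop:integrable}(1), we obtain
\begin{equation}\label{eq:interior}
\int_{X^\circ}\theta_{T,b}(1)\wedge\kappa=\lim_{k\to\infty}\int_{\NL_{T,b}}c_{\mathrm{top}}(\mathrm{Ex},\nabla)\wedge\epsilon^*(\chi_k\kappa).
\end{equation}

By Mumford \cite[Theorem 3.1]{Mumford}, the Hodge metric on $\cN$ is good along the boundary. In particular, its connection and curvature matrices in a holomorphic frame over a chart are bounded for the Poincar\'e metric. On $\NL_{T,b}$, choose the frame adapted to the subbundle $\im\dd s$. This subbundle is parallel, so the connection and curvature matrices of $\mathrm{Ex}$ are blocks of those of $\cN$ and are also bounded. If $\nabla'$ is a smooth connection on $\mathrm{Ex}$, it follows that
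$$c_{\mathrm{top}}(\mathrm{Ex},\nabla)-c_{\mathrm{top}}(\mathrm{Ex},\nabla')=\dd\upsilon$$
for a Chern--Simons form $\upsilon$ that is bounded on each chart. By Proposition \ref{prop:moduli}, $\NL_{T,b}$ has finite Poincar\'e volume over the support of $\kappa$. Hence $\int\upsilon\wedge\epsilon^*(\dd\chi_k\wedge\kappa)\to0$, and we may replace $\nabla$ by $\nabla'$ in \eqref{eq:interior}. The limit is then $\langle\beta_{T,b}(N),[\kappa]\rangle$.
\end{proof}

\section{Hecke operators and cohomology of low degree}\label{sec:hecke}

We now return to the $d$-elliptic cycles. Let $g\geq2$ and $N\geq3$, and put $S=\cA_g(N)$. Let $\overline S$ be a smooth projective toroidal compactification with normal crossings boundary, and let $\iota:\partial\to\overline S$ be the normalization of the boundary. By \cite[Corollaire 8.2.8]{Del74}, the space
$$P^i=H^i(\overline S,\Q)/\iota_*H^{i-2}(\partial,\Q)$$
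is the image of $H^i(\overline S,\Q)$ in $H^i(S,\Q)$, that is, its part of lowest weight. Let $O^i$ be the quotient of $P^i$ by the tautological classes, and put $O=\bigoplus_{i<2g-2}O^i$. As $N$ varies, these spaces form a smooth representation $O_\infty$ of $\mathbf G=\Sp_{2g}(\Af)$.

\begin{lemma}\label{lem:lowdegree}
If $g=2$, then $O=0$. If $g\geq3$, every irreducible subquotient of $O_\infty\otimes\C$, or its complex conjugate, embeds in the space of holomorphic Siegel modular forms of genus $g$ and weight $\Sym^g\otimes\det$.
\end{lemma}

\begin{proof}
By Zucker's conjecture \cite{Looijenga,SS}, $P^i\otimes\C$ is the image of the $L^2$-cohomology of $S$; see \cite[\S5]{HZ}. By \cite{BC}, the latter is a sum of spaces $H^i(\mathfrak g,K;\pi_\infty)\otimes\pi_f$, taken at level $N$, over discrete automorphic representations $\pi$. If $\pi_\infty$ is trivial, then $\pi$ is trivial by strong approximation, and it contributes tautological classes.

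Otherwise, by \cite{VZ}, $\pi_\infty=A_{\mathfrak q}$ for a parabolic subalgebra $\mathfrak q$ with Levi subgroup $\prod_jU(a_j,b_j)\times\Sp_{2g-2s}(\R)$, where $s=\sum_j(a_j+b_j)\geq1$. Its cohomology starts in degree
$$sg-\binom s2-\sum_ja_jb_j\;\geq\;sg-\binom s2-\Bigl\lfloor\frac{s^2}4\Bigr\rfloor.$$
For $2\leq s\leq g$, this exceeds $2g-2$ by at least $(s^2-3s+4)/2-\lfloor s^2/4\rfloor\geq0$. So $s=1$, the cohomology starts in degree $g$, and $g\geq3$. The two representations with $s=1$ are conjugate to each other. One has cohomology of type $(g,0)$, carried by the $K$-type of highest weight $(g+1,1,\ldots,1)$. The corresponding square-integrable harmonic $(g,0)$-forms are holomorphic, and they are Siegel modular forms of the stated weight.
\end{proof}

Let $\mathcal S$ be the space of $\Q$-valued Schwartz functions on $\Af^{2g}\times\Af^{2g}$, with the linear action of $\mathbf G$. The next argument compares singular Fourier coefficients, as in Howe's theory of low rank \cite{Howe}.

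\begin{lemma}\label{lem:disjoint}
The representations $O_\infty\otimes\C$ and $(\mathcal S\oplus\Q)\otimes\C$ have no irreducible subquotient in common.
\end{lemma}

\begin{proof}
Both are stable under complex conjugation. By Lemma \ref{lem:lowdegree}, we may assume $g\geq3$ and consider an irreducible space $\pi_f$ of Siegel modular forms of weight $\varrho=\Sym^g\otimes\det$. We use the theorem on singular weights \cite{Freitag}: if a nonzero form has highest weight $(k_1,\ldots,k_g)$ with $2k_g<g$, then the largest rank of an index of a nonzero Fourier coefficient is $2k_g$. Here this rank is $2$. Translating by $\GL_g(\Q)$, we find $F\in\pi_f$ with $a_F(T)\ne0$, where $T=T_0\oplus0_{g-2}$ and $T_0$ is positive definite. Choose a prime $p$ at which $T_0$ is anisotropic.

Let $J_T$ be the functor of coinvariants under the unipotent radical of the Siegel parabolic of $\Sp_{2g}(\Q_p)$, twisted by the character attached to $T$. It is exact, and the map $F\mapsto a_F(T)$ factors through $J_T(\pi_f)$. In particular, $\pi_f$ is nontrivial. Let $\gamma\in\Sp_{2g}(\Q)$ be the element of the Levi subgroup $\GL_g$ given by $1_2\oplus p\cdot1_{g-2}$, and let $\gamma_p$ be its component at $p$. We compute the action of $\gamma_p$ in two ways.

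We have $a_F(uTu^{\mathsf T})=\varrho(u)a_F(T)$ for $u$ in a congruence subgroup of $\GL_g(\Z)$. Taking $u=\left(\begin{smallmatrix}1_2&*\\0&1_{g-2}\end{smallmatrix}\right)$ shows that $a_F(T)\in\Sym^g(\C^2)\otimes\det$. Hence $\gamma$ multiplies this coefficient by $p^{\pm(g-2)}$, the sign depending on conventions. Away from $p$, the element $\gamma$ lies in a compact group, so $\gamma^mF=\gamma_p^mF$ for some $m\geq1$. Thus $\gamma_p^m$ multiplies $a_F(T)$ by $p^{\pm m(g-2)}$.

On the other hand, as a representation of $\Sp_{2g}(\Q_p)$, the space $\mathcal S\otimes\C$ is a direct sum of copies of the Schwartz space of $\Q_p^{2g}\times\Q_p^{2g}$. A partial Fourier transform identifies this with the Schwartz space of $V_0^g$, where $V_0$ is the split quadratic space of dimension $4$. The unipotent radical acts through the moment matrix, and $u\in\GL_g(\Q_p)$ acts by $\phi(x)\mapsto|\det u|^2\phi(xu)$. So $J_T$ of this space consists of functions on the tuples $(x_1,\ldots,x_g)$ with moment matrix $T$, up to a fixed scalar.

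For such a tuple, $x_1,x_2$ span an anisotropic plane. By Witt's theorem, its orthogonal complement in $V_0$ is also anisotropic. The vectors $x_3,\ldots,x_g$ are isotropic and lie in this complement, so they vanish. Therefore $\gamma_p$ acts on $J_T(\mathcal S\otimes\C)$ by the scalar $p^{\pm2(g-2)}$. By exactness, it acts by this scalar on $J_T$ of every subquotient. Since $g>2$, the representation $\pi_f$ is not a subquotient.
\end{proof}

Chow groups and correspondences below are taken over $\overline\Q$, with rational coefficients.

\begin{proposition}\label{prop:projector}
Let $\xi\in\CH^{g-1}(S)$ be a linear combination of $\lambda_{g-1}$ and irreducible components of $d$-elliptic loci, and let $\bar\xi$ be an extension to $\overline S$. There are correspondences $\Gamma$ on $\overline S$ and $\Gamma_\partial$ on $\partial$, of degree zero, such that
\begin{enumerate}
\item $\Gamma\circ\iota_*=\iota_*\circ\Gamma_\partial$ modulo rational equivalence;
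\item $\Gamma\bar\xi-\bar\xi\in\iota_*\CH^{g-2}(\partial)$;
\item $\Gamma$ acts as zero on $P^i$ for all $i<2g-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H=\Sp_2\times\Sp_{2g-2}$, and let $\mathcal Z$ be the space of locally constant, compactly supported $\Q$-valued functions on $\mathbf G/H(\Af)$. It is a quotient of $\mathcal S$: restrict to the pairs of vectors with symplectic product $1$, and integrate over $\Sp_2(\Af)$. A function $\phi\in\mathcal Z$ of level $N$ defines a cycle on $S$ whose pullback to $\mathfrak H_g$ is
$$\sum_{\gamma\in\Sp_{2g}(\Q)/H(\Q)}\phi(\gamma)\;\gamma(\mathfrak H_1\times\mathfrak H_{g-1}).$$
By strong approximation for $\Sp_{2g}$ and $H$, this construction commutes with the Hecke algebra $\mathcal H$ of $\mathbf G$ at level $N$, and it gives exactly the finite combinations of components of $d$-elliptic loci. Isogenies identify Hodge bundles, so $\mathcal H$ acts on $\lambda_{g-1}$ as on the trivial representation. Thus $\xi$ is the image of a level-$N$ vector $\tilde\xi\in\mathcal S\oplus\Q$ under an $\mathcal H$-linear map.

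Let $\mathfrak a\subset\mathcal H$ be the annihilator of the finite-dimensional module $O$. Then $\mathcal H\tilde\xi/\mathfrak a\tilde\xi$ is a finite-dimensional module over $\mathcal H/\mathfrak a$. After extending scalars to $\C$, every simple module of this algebra occurs in its faithful module $O\otimes\C$. A common simple Hecke subquotient would give a common irreducible subquotient for $\mathbf G$, contrary to Lemma \ref{lem:disjoint}. Hence $\mathcal H\tilde\xi=\mathfrak a\tilde\xi$, and there is $\Pi\in\mathfrak a$ with $\Pi\xi=\xi$.

Let $\overline\Pi$ be the closure of $\Pi$ in $\overline S\times\overline S$. The correspondence $\Pi$ is finite over both factors, so $\overline\Pi$ induces $\Pi$ on $S$, and $\overline\Pi\circ\iota_*$ restricts to zero on $\partial\times S$. By localization, $\overline\Pi\circ\iota_*=\iota_*\circ\Gamma_\partial$ for some $\Gamma_\partial$.

It remains to remove the tautological classes, which we do with the projection of \cite{CMOP}. We have $\iota^*\lambda_g=0$ in the Chow ring \cite{CMOP}, and the pairing $(x,y)\mapsto\int_{\overline S}xy\lambda_g$ is perfect on the tautological ring of $\cA_g$ \cite{vdG}. Choose a homogeneous basis $x_j$ of this ring in codimensions less than $g-1$, with dual basis $x_j^\vee$ in the complementary codimensions, and lift both to polynomials in the $\lambda$-classes on $\overline S$. Set $\mathsf t=\sum_j(\lambda_gx_j^\vee)\times x_j$. Then $\mathsf t\circ\iota_*=0$ and $\mathsf t x_j=x_j$, and $\mathsf t$ kills $\CH^{g-1}(\overline S)$ for dimension reasons.

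Now $\Gamma=(1-\mathsf t)\circ\overline\Pi$ satisfies (1) and (2). For $i<2g-2$, the operator $\Pi$ maps $P^i$ into the tautological classes, and $1-\mathsf t$ kills these. This gives (3).
\end{proof}

\section{Modularity of the generating series}\label{sec:modularity}

\begin{proof}[Proof of Theorems \ref{thm:levelone} and \ref{thm:modularity}]
Let $\kappa$ be a closed, compactly supported form on $X$ of complementary degree. By Proposition \ref{prop:integrable}(1), we may integrate the Fourier expansion of $\Theta(\tau)\wedge\kappa$ term by term. Proposition \ref{prop:coefficients} gives
$$\int_{X^\circ}\Theta(\tau)\wedge\kappa=\sum_b\sum_{T\geq0}\langle\beta_{T,b}(N),[\kappa]\rangle\,q^{T/N}\mathbf e_b,$$
with absolute convergence for every $\tau$. The right-hand side is holomorphic and has only semidefinite Fourier indices. The left-hand side satisfies the transformation law by Theorem \ref{thm:KM}. By Poincar\'e duality, the forms $\kappa$ give all linear functionals on the finite-dimensional space $H^{2ghr}(X,\C)$. The classes $\beta_{T,b}(N)$ are rational, so Theorem \ref{thm:modularity} follows. Theorem \ref{thm:levelone} is the case $r=N=1$.
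\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $\xi$ be a combination of the cycles $\alpha_{d,b}(N)$ with zero Betti class. Pullback along a finite \'etale cover is injective on $H_R^*$ by transfer. So we may assume $N\geq3$, and we may replace $S$ by its base change to a finite extension of $k$, viewed as a variety over $k$. We choose the extension so that the data and identities of Proposition \ref{prop:projector} are defined over it. The vanishing of the Betti class and property (3) hold on each conjugate component, by comparison with $\ell$-adic cohomology.

For a smooth projective variety $Y$, write $\mathsf H^i(Y)=H^i(R(Y))$, an object of the heart. Hard Lefschetz holds for these objects, because the Betti functor on the heart is faithful and exact. By Deligne's criterion \cite{Del68}, $R(Y)\cong\bigoplus_i\mathsf H^i(Y)[-i]$. Truncation therefore defines a finite decreasing filtration on $H_R^{2j}(Y,j)$, compatible with correspondences, with graded pieces
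$$\Hom_{\mathcal D}\bigl(\mathbf 1,\mathsf H^{2j-\nu}(Y)(j)[\nu]\bigr),\qquad\nu\geq0.$$

Let $u:\mathsf H^{i-2}(\partial)(-1)\to\mathsf H^i(\overline S)$ be the Gysin map, with cokernel $\mathsf P^i$. We claim that $uu'u=u$ for some morphism $u'$ in the heart. This is the usual positivity argument, as in \cite{Andre}. The Lefschetz decomposition exists in the heart, and hence so do the signed Lefschetz isomorphisms $*$ for which $\int x\cup *y$ polarizes Betti cohomology. Up to sign, $u^\dagger=*^{-1}\iota^**$ is the adjoint of $u$ for the Hodge inner products. So on Betti cohomology, $u^\dagger u$ is semisimple with the same kernel as $u$. There is then a polynomial $p\in\Q[x]$ with $u\,p(u^\dagger u)\,u^\dagger u=u$, and faithfulness carries this identity to the heart. The claim follows. In particular, every additive functor preserves the cokernel of $u$.

Now let $C$ be the cokernel of
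$$\iota_*:H_R^{2g-4}(\partial,g-2)\longrightarrow H_R^{2g-2}(\overline S,g-1),$$
with the induced filtration $C^\nu$. By Proposition \ref{prop:projector}(1), $\Gamma$ acts on $C$. By the claim, $C^\nu/C^{\nu+1}$ is a $\Gamma$-equivariant quotient of $\Hom_{\mathcal D}(\mathbf 1,\mathsf P^{2g-2-\nu}(g-1)[\nu])$. By Proposition \ref{prop:projector}(3) and faithfulness, $\Gamma$ kills this group for every $\nu\geq1$. Thus $\Gamma$ is nilpotent on $C^1$.

The image of $\bar\xi$ in $C$ lies in $C^1$, since its Betti class in $P^{2g-2}$ is zero. It is fixed by $\Gamma$, by Proposition \ref{prop:projector}(2). Hence it vanishes. Restriction to $S$ factors through $C$, so the class of $\xi$ in $H_R^{2g-2}(S,g-1)$ is zero.

We obtain a linear map from the span of the Betti classes $\alpha_{d,b}(N)$ to $H_R^{2g-2}(\cA_g(N),g-1)$ that preserves cycle classes. By Remark \ref{rem:excess} and the case $h=r=1$ of Theorem \ref{thm:modularity}, the series of Betti classes is modular. Applying the linear map completes the proof.
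\end{proof}

\begin{remark}\label{rem:example}
We illustrate Theorem \ref{thm:levelone} for $h=2$ and $g=3$. The case $h=1$ gives $\alpha_d=10\sigma_3(d)\lambda_1$ on $\cA_2$ and $\alpha_d=21\sigma_5(d)\lambda_2$ on $\cA_3$, for $d>0$. We also have $\int_{\Ab_2}\lambda_1\lambda_2=1/5760$. By Remark \ref{rem:excess}, the classes $\beta_0$ and $\beta_1$ push forward to $\frac1{5760}\lambda_1\lambda_2$ and $\frac{21}{24}\lambda_1\lambda_2$ on $\cA_3$. These two coefficients determine the whole series of weight $12$:
$$\frac{E_4^3+4320\Delta}{5760}\,\lambda_1\lambda_2=\Bigl(\frac1{5760}+\frac78q+\frac{105}8q^2+\frac{6265}2q^3+\cdots\Bigr)\lambda_1\lambda_2.$$
The next two coefficients can be checked by listing the eigenvalues of $ff^\dagger$. In degree $2$, the pairs $(2,0)$ and $(1,1)$ contribute $273/8$ and $-21$. In degree $3$, the pairs $(3,0)$ and $(2,1)$ contribute $469/2$ and $1890$. The remaining $1008=48\cdot21$ comes from the Hilbert modular surface for $\Q(\sqrt5)$, whose class on $\cA_2$ is $48\lambda_1$.
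\end{remark}

\end{document}
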